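\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\def\qed{{~~~\vrule height .75em width .4em depth .2em}}
\def\K{\mathbb K}
\newcommand{\qn}[1]{\langle #1\rangle}
\newcommand{\End}{\mathop{\rm End}\nolimits}

\begin{document}

\title{\bf Mutually Adjacent Tridiagonal Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a vector space of finite dimension at least $2$ over an
arbitrary field. A {\it tridiagonal pair} on $V$ consists of two
diagonalizable maps that act irreducibly, each being block tridiagonal on
the eigenspaces of the other. It is a {\it Leonard pair} if these
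eigenspaces are lines. Two tridiagonal pairs are {\it adjacent} if every
standard decomposition of each is split for the other. We call them
{\it weakly adjacent} if some standard decomposition of each is split for
the other. Hartwig determined which Leonard pairs in characteristic $0$
belong to three mutually adjacent pairs. We classify adjacency for all
tridiagonal pairs over all fields, and then treat the weaker relation.
A sequence is {\it $q$-classical} if its consecutive differences have
constant ratio $q$. A pair is $q$-classical if it has a $q$-classical
eigenvalue sequence and a $q$-classical dual eigenvalue sequence.
{\it Arithmetic} means $1$-classical. We prove the following.

\medskip
\noindent
{\bf Theorem 1} {\it Up to affine transformation and interchange of the two
maps, the number of tridiagonal pairs adjacent to a given one is $2$ if it
is arithmetic, $1$ if it is $q$-classical for some $q$ but not arithmetic,
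and $0$ otherwise. It belongs to three mutually adjacent pairs exactly when
it is arithmetic.}

\medskip
\noindent
{\bf Theorem 2} {\it A set of mutually weakly adjacent tridiagonal pairs has
at most $5$ elements. If it has at least $4$ elements and the diameter is at
least $3$, then each of them is $q$-classical for some $q$.}

\medskip
\noindent
{\bf Theorem 3} {\it For a Leonard pair of diameter at least $3$, the largest
size of a mutually weakly adjacent set containing it is $5$ if the pair is
arithmetic, $1$ if neither its eigenvalue sequence nor its dual eigenvalue
sequence is $q$-classical for any $q$, and $3$ otherwise.}

\medskip
\noindent
{\bf Theorem 4} {\it For every $d\ge1$ and every nonzero $q$ that is not a
root of unity, there are five mutually weakly adjacent $q$-classical
tridiagonal pairs of diameter $d$ on a space of dimension $2^d$.}
\end{abstract}

\section{Tridiagonal Pairs}

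We fix a field $\K$, of any characteristic, and a $\K$-vector space $V$ with
$2\le\dim V<\infty$. A {\it decomposition} of $V$ is a sequence
$V_0,\ldots,V_d$ of nonzero subspaces whose direct sum is $V$. We put
$V_i=0$ for $i<0$ and $i>d$. The {\it inversion} of a sequence is that
sequence read backwards.

\begin{definition}\label{def:td}
\rm \cite{ITT} A {\it tridiagonal pair} on $V$ is a pair $P=(A,A^*)$ of
diagonalizable elements of $\End(V)$ with the following properties.
\begin{enumerate}
\item The eigenspaces of $A$ can be ordered $V_0,\ldots,V_d$ so that
$A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}$ for all $i$.
\item The eigenspaces of $A^*$ can be ordered $V^*_0,\ldots,V^*_\delta$ so
that $AV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}$ for all $i$.
\item Only $0$ and $V$ are invariant under both $A$ and $A^*$.
\end{enumerate}
If all the eigenspaces have dimension one, then $P$ is a {\it Leonard pair}
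\cite{T}.
\end{definition}

By \cite[Lemma 4.5]{ITT} we have $d=\delta$. This number is the
{\it diameter}, and $d\ge1$ because $\dim V\ge2$. A decomposition as in (i)
or (ii) is called {\it standard} for $P$. Each of $A,A^*$ has exactly two
standard decompositions, and they are inversions of one another \cite{ITT}.
The corresponding lists of eigenvalues are the {\it eigenvalue sequences}
(for $A$) and the {\it dual eigenvalue sequences} (for $A^*$). Another pair
is {\it equivalent} to $P$ if, possibly after its two maps are interchanged,
it has the form $(\alpha A+\beta I,\alpha^*A^*+\beta^*I)$ with
$\alpha\alpha^*\ne0$.

\begin{lemma}\label{lem:rec}
{\rm\cite[Theorem 11.1]{ITT}} If $d\ge3$, then an eigenvalue sequence
$\theta_i$ and a dual eigenvalue sequence $\theta^*_i$ satisfy
$$\frac{\theta_0-\theta_3}{\theta_1-\theta_2}
=\frac{\theta^*_0-\theta^*_3}{\theta^*_1-\theta^*_2}.$$
\end{lemma}

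For $0\ne q\in\K$ write $\qn n=1+q+\cdots+q^{n-1}$, with $\qn0=0$ and
$\qn{-1}=-q^{-1}$. Call $q$ {\it admissible} if $\qn1,\ldots,\qn d$ are
nonzero, that is, if $\qn0,\ldots,\qn d$ are distinct.

\begin{definition}
\rm Let $q$ be admissible. A sequence $\theta_0,\ldots,\theta_d$ is
{\it $q$-classical} if $\theta_i=\alpha\qn i+\beta$ for some scalars
$\alpha\ne0$ and $\beta$. It is {\it classical} if it is $q$-classical for
some $q$. A tridiagonal pair is {\it $q$-classical} if it has a
$q$-classical eigenvalue sequence and a $q$-classical dual eigenvalue
sequence. We allow $q=1$, and then say {\it arithmetic}.
\end{definition}

Inversion turns a $q$-classical sequence into a $q^{-1}$-classical one. If
$d=1$, every pair is arithmetic. If $d\ge2$, a sequence of distinct scalars
is $q$-classical exactly when
$\theta_{i+1}-\theta_i=q(\theta_i-\theta_{i-1})$ for $1\le i\le d-1$. In that
case it determines $q$, and $1+q\ne0$, so that $q=q^{-1}$ forces $q=1$.

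Hartwig \cite{H1} introduced adjacency for Leonard pairs in characteristic
$0$. He proved that at most three pairs are mutually adjacent, that a pair
belongs to such a triple if and only if it is arithmetic, and that adjacent
pairs are $q$-classical. Later work gives adjacent tridiagonal pairs over an
algebraically closed field in two cases. These are the arithmetic case in
characteristic $0$, through the tetrahedron algebra \cite{H2}, and the case
where $q$ is not a root of unity, through the $q$-tetrahedron algebra
\cite{IT}. Over an algebraically closed field of characteristic $0$,
Funk-Neubauer \cite{FN} obtained for bidiagonal pairs the eigenvalue
condition and the quadratic relation that appear in Section 4.

Theorem 1 is a complete classification of adjacency, with no condition on
the field, on $q$, or on the dimensions of the eigenspaces. It contains the
three main theorems of \cite{H1}. Theorems 2--4 show what happens when
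``every'' is replaced by ``some'' in the definition; to our knowledge this
relation has not been studied. The optimal bound becomes five. For Leonard
pairs of diameter at least three, only arithmetic pairs attain it. Theorem 4
shows that this fails for tridiagonal pairs in every such diameter.

\section{Flags And Split Decompositions}

A decomposition $V_0,\ldots,V_d$ induces the {\it flag} $a$ with components
$a_i=V_0+\cdots+V_i$. Flags $a,b$ are {\it opposite} if they are induced by a
decomposition and its inversion. That decomposition is denoted $[ab]$, and
its $i$th term is $[ab]_i=a_i\cap b_{d-i}$. In this case
$V=a_i\oplus b_{d-1-i}$ for all $i$.

If $a,b,c$ are mutually opposite, then
$\dim a_i=\dim V-\dim c_{d-1-i}=\dim b_i$, and likewise
$\dim b_i=\dim c_i$. So the numbers $\rho_i=\dim[ab]_i$ are the same for any
two of the three flags, taken in either order, and $\rho_i=\rho_{d-i}$.

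\begin{definition}
\rm A map $X\in\End(V)$ {\it belongs to $[ab]$}, with {\it sequence}
$\theta_0,\ldots,\theta_d$, if the $\theta_i$ are distinct and $X$ acts on
$[ab]_i$ as $\theta_i$. A map $X$ {\it raises} a flag $c$ if
$Xc_i\subseteq c_{i+1}$ for all $i$.
\end{definition}

Note that $X$ is block tridiagonal on $[ce]$ if and only if it raises both
$c$ and $e$. So a tridiagonal pair $P=(A,A^*)$ has {\it standard flags}
$a,b,c,e$ such that $A$ belongs to $[ab]$ and raises $c,e$, while $A^*$
belongs to $[ce]$ and raises $a,b$. We call the sets $\{a,b\}$ and $\{c,e\}$
the {\it edges} of $P$.

\begin{lemma}\label{lem:opp}
{\rm\cite[Theorem 4.6]{ITT}} The four standard flags of a tridiagonal pair
are mutually opposite. In particular they are distinct.
\end{lemma}

The standard decompositions for $P$ are the $[xy]$ with $\{x,y\}$ an edge.
The {\it split} decompositions for $P$ are the $[xy]$ with $x,y$ in different
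edges \cite[Section 4]{ITT}. For Leonard pairs this agrees with
\cite[Section 3]{H1}.

The next lemma follows Nomura and Terwilliger
\cite[Lemma 3.1, Proposition 4.1]{NT}.

\begin{lemma}\label{lem:chain}
Let $a,b,c$ be mutually opposite. Suppose that $X$ belongs to $[ab]$ with
sequence $\theta_i$ and raises $c$. Put
$\tau_k(s)=(s-\theta_0)\cdots(s-\theta_{k-1})$ and take $0\ne u\in c_0$.
\begin{enumerate}
\item We have $0\ne\tau_k(X)u\in[cb]_k$ for $0\le k\le d$.
\item Every map that belongs to $[ab]$ and raises $c$ has the form
$\alpha X+\beta I$ with $\alpha\ne0$.
\end{enumerate}
\end{lemma}

{\it Proof.} The map $\tau_k(X)$ has image $b_{d-k}$ and sends $c_0$ into
$c_k$. Its kernel $a_{k-1}$ meets $c_0$ in $0$. This proves (i). A map as in
(ii) can be written $\sum_{k=0}^d\gamma_k\tau_k(X)$, and it sends $u$ into
$c_1=[cb]_0+[cb]_1$. By (i) we get $\gamma_k=0$ for $k\ge2$. The map is not
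scalar, so $\gamma_1\ne0$. \qed

\medskip

A subspace $W$ is {\it homogeneous} for $[ab]$ if $W=\sum_i(W\cap[ab]_i)$.
For any map belonging to $[ab]$, these are exactly its invariant subspaces.

\begin{lemma}\label{lem:hom}
Let $a,b,c,e$ be mutually opposite. A subspace that is homogeneous for $[ab]$
and $[ce]$ is homogeneous for $[xy]$ for all distinct $x,y\in\{a,b,c,e\}$.
\end{lemma}

{\it Proof.} Call the subspace $W$, and put
$$m_i(x,y)=\dim(W\cap x_i)+\dim(W\cap y_{d-1-i})\le\dim W.$$
Equality says that $W$ is invariant under the projection onto $x_i$ along
$y_{d-1-i}$. It therefore holds for all $i$ exactly when $W$ is homogeneous
for $[xy]$. Now
$$m_i(a,e)+m_i(c,b)=m_i(a,b)+m_i(c,e)=2\dim W,$$
so $W$ is homogeneous for $[ae]$ and $[cb]$. Interchanging $c$ and $e$ gives
the remaining cases. \qed

\section{Adjacent And Weakly Adjacent Pairs}

\begin{definition}
\rm Tridiagonal pairs $P,P'$ on $V$ are {\it adjacent} if every standard
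decomposition for each of them is split for the other. They are {\it weakly
adjacent} if each of them has at least one standard decomposition that is
split for the other.
\end{definition}

\begin{lemma}\label{lem:edges}
The pairs $P,P'$ are weakly adjacent if and only if they have at least three
standard flags in common and no edge in common. They are adjacent if and only
if they have four standard flags in common and no edge in common.
\end{lemma}

{\it Proof.} Suppose that they are weakly adjacent. For some edge $\{a,b\}$
of $P$, each edge of $P'$ contains exactly one of $a,b$. So there is no common
edge. One edge of $P'$ gives a split decomposition for $P$, and this supplies
a third common flag. Conversely, a set of three common flags contains exactly
one edge of $P$ and one edge of $P'$. If these edges differ, then each gives
a split decomposition for the other pair. The statement about adjacency is
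immediate from the definitions. \qed

\medskip

Weakly adjacent pairs thus have the same diameter and the same $\rho_i$. In
particular, if one is a Leonard pair then so is the other. The argument for
the bound three in the next theorem is that of \cite{H1}.

\begin{theorem}\label{th:bound}
At most three tridiagonal pairs on $V$ are mutually adjacent, and at most five
are mutually weakly adjacent. If four or more are mutually weakly adjacent,
then no three flags are standard for all of them, and they have exactly five
standard flags altogether.
\end{theorem}

{\it Proof.} Consider mutually weakly adjacent pairs. If three flags are
standard for all of them, then each pair has its own edge among these flags,
so there are at most three pairs. This covers mutually adjacent pairs.

Otherwise two of the pairs have distinct sets $S,T$ of standard flags, with
$|S\cap T|=3$ and $|S\cup T|=5$. The flag set of any of the pairs meets each
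of $S,T$ in at least three elements, so it contains $S\cap T$ or lies in
$S\cup T$. Some flag set $R$ does not contain $S\cap T$, and hence lies in
$S\cup T$. A four-element set that contains $S\cap T$ and does not lie in
$S\cup T$ meets $R$ in only two elements. So all the flag sets lie in
$S\cup T$. Five flags support ten edges, and each pair uses two of them that
no other pair uses. \qed

\section{Triangles Of Flags}

We now find the conditions on the eigenvalues that three common flags impose.

\begin{lemma}\label{lem:eig}
Let $a,b,c$ be mutually opposite. Suppose that $X$ belongs to $[ab]$ and
raises $c$, and that $Y$ belongs to $[bc]$ and raises $a$. Then their
sequences $\theta_i$ and $\eta_i$ are $q$-classical for a common $q$.
\end{lemma}

{\it Proof.} For $d=1$ take $q=1$. Assume $d\ge2$ and use the notation of
Lemma \ref{lem:chain}. The vectors $\tau_k(X)u$ $(0\le k\le d)$ are
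eigenvectors for $Y$ with eigenvalues $\lambda_k=\eta_{d-k}$. They form a
basis for $W=\K[X]u$. So $W$ is $Y$-invariant, and the components
$u_i\in[ab]_i$ of $u$ form another basis for $W$.

Since $Y$ preserves $b$ and raises $a$, we can write
$Yu_i=\alpha_iu_i+\gamma_{i+1}u_{i+1}$, where $u_{d+1}=0$. Apply $Y$ to
$\tau_k(X)u=\sum_i\tau_k(\theta_i)u_i$. The case $k=0$ gives
$\alpha_i+\gamma_i=\lambda_0$ for $i\ge1$, and then the general case gives
$$\gamma_i\bigl(\tau_k(\theta_{i-1})-\tau_k(\theta_i)\bigr)
=(\lambda_k-\lambda_0)\tau_k(\theta_i)\qquad(1\le i\le d).$$
Use $k=1$ to eliminate $\gamma_i$ from the equation for $k=2$, and cancel
$\theta_i-\theta_0$. The result is
$$(\lambda_1-\lambda_0)(\theta_{i-1}+\theta_i-\theta_0-\theta_1)
=(\lambda_2-\lambda_0)(\theta_i-\theta_1).$$
Equivalently,
$$\theta_i-\theta_1=q(\theta_{i-1}-\theta_0),\qquad
q=\frac{\eta_d-\eta_{d-1}}{\eta_{d-1}-\eta_{d-2}}.$$
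Hence $\theta_i$ is $q$-classical. The same argument, applied to $c,b,a$ and
$Y,X$, shows that $\eta_i$ is classical. Its ratio is $q$ by the formula for
$q$. \qed

\medskip

Fix an admissible $q$. For opposite flags $a,b$, let $X_{ab}$ be the map that
belongs to $[ab]$ with sequence $\qn0,\ldots,\qn d$.

\begin{lemma}\label{lem:weyl}
Let $a,b,c$ be mutually opposite, and put $X=X_{ab}$, $Y=X_{bc}$. The
following are equivalent.
\begin{enumerate}
\item $X$ raises $c$.
\item $XY-qYX=X+Y-\qn dI$.
\item $Y$ raises $a$.
\end{enumerate}
\end{lemma}

{\it Proof.} Let $Z$ be the left side of (ii) minus the right side. Using
$\qn{i+1}=1+q\qn i$ and $\qn d-\qn i=q^i\qn{d-i}$ we find
\begin{align*}
Zv&=q\,(\qn{i-1}-Y)(X-\qn{d-i})v &&(v\in[bc]_i),\\
Zv&=(X-\qn{i+1})(Y-\qn{d-i})v &&(v\in[ab]_i).
\end{align*}
In the first line $(X-\qn{d-i})v$ lies in $b_{i-1}$. So $Z=0$ if and only if
$(X-\qn{d-i})[bc]_i\subseteq[bc]_{i-1}$ for all $i$, which is (i). In the
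second line $(Y-\qn{d-i})v$ lies in $b_{d-i-1}$. So $Z=0$ if and only if
$(Y-\qn{d-i})[ab]_i\subseteq[ab]_{i+1}$ for all $i$, which is (iii). \qed

\begin{definition}
\rm A triple $(a,b,c)$ of mutually opposite flags is a {\it $q$-triangle} if
$X_{ab}$ raises $c$.
\end{definition}

By Lemma \ref{lem:weyl}, a cyclic shift of a $q$-triangle is a $q$-triangle.
Say that a map has {\it degree $n$} for $[ab]$ if it sends each $[ab]_i$ into
$[ab]_{i+n}$. For a $q$-triangle $(a,b,c)$, the proof above shows that
\begin{equation}\label{eq:N}
X_{bc}=X_{ba}+N_c,\qquad N_c\mbox{ of degree $1$ for }[ab].
\end{equation}

The next lemma is a version, valid over any field, of the rotation of the
equitable generators of $U_q(sl_2)$ in \cite[Theorem 7.5]{ITW}.

\begin{lemma}\label{lem:rot}
Let $(a,b,c)$ be a $q$-triangle. Then $N_c^{d-2i}:[ab]_i\to[ab]_{d-i}$ is
bijective for $0\le i\le d/2$. Moreover some $\sigma\in GL(V)$ sends $a,b,c$
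to $b,c,a$ respectively.
\end{lemma}

{\it Proof.} On $[ab]_i$ the map $N_c^{d-2i}$ agrees with
$\prod_{k=i+1}^{d-i}(X_{bc}-\qn k)$. The kernel of this product lies in
$c_{d-i-1}$, which meets $a_i$ in $0$. Since $\rho_i=\rho_{d-i}$, the first
claim follows.

By the usual primitive decomposition, $V$ now has a basis made of strings
$v,N_cv,\ldots,N_c^{d-2i}v$ with $v\in[ab]_i$ and $N_c^{d-2i+1}v=0$. There
are $\rho_i-\rho_{i-1}$ strings for each $i\le d/2$, where $\rho_{-1}=0$. In
this basis the matrices of $X_{ab},X_{bc}$ depend only on $q$ and the
$\rho_i$. The $q$-triangle $(b,c,a)$ has the same $\rho_i$, so some $\sigma$
conjugates $X_{ab},X_{bc}$ to $X_{bc},X_{ca}$. \qed

\section{The Classification Of Adjacent Pairs}

\begin{definition}
\rm A quadruple $(a,b,c,e)$ of mutually opposite flags is a {\it $q$-square}
if any three of them, taken in this cyclic order, form a $q$-triangle.
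\end{definition}

\begin{lemma}\label{lem:square}
Let $(A,A^*)$ be a tridiagonal pair. Suppose that $A$ belongs to $[ab]$ and
$A^*$ belongs to $[ce]$, that these decompositions are standard, and that both
sequences are $q$-classical. Then $(a,b,c,e)$ is a $q$-square, and
$(X_{bc},X_{ea})$ is a $q$-classical tridiagonal pair adjacent to $(A,A^*)$.
\end{lemma}

{\it Proof.} The maps $X_{ab},X_{ce}$ are affine transformations of $A,A^*$.
So $(a,b,c)$, $(a,b,e)$, $(c,e,a)$, $(c,e,b)$ are $q$-triangles, and
$(a,b,c,e)$ is a $q$-square. Hence $X_{bc}$ raises $e,a$ and $X_{ea}$ raises
$b,c$. By Lemma \ref{lem:hom}, a subspace invariant under $X_{bc},X_{ea}$ is
invariant under $A,A^*$, and so is $0$ or $V$. Thus $(X_{bc},X_{ea})$ is a
tridiagonal pair with edges $\{b,c\},\{e,a\}$. Now apply Lemma
\ref{lem:edges}. \qed

\medskip

We can now prove Theorem 1.

\begin{theorem}\label{th:class}
Let $P$ be a tridiagonal pair on $V$.
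\begin{enumerate}
\item If $P$ is not $q$-classical for any $q$, then no tridiagonal pair is
adjacent to $P$.
\item If $P$ is $q$-classical but not arithmetic, then the pairs adjacent to
$P$ form one equivalence class.
\item If $P$ is arithmetic, then the pairs adjacent to $P$ form two
equivalence classes, and pairs from different classes are adjacent to each
other.
\end{enumerate}
Every pair adjacent to $P$ is equivalent to one given by Lemma
\ref{lem:square}.
\end{theorem}

{\it Proof.} Let $P=(A,A^*)$, where $A$ belongs to the standard decomposition
$[ab]$ with sequence $\theta_i$, and $A^*$ belongs to the standard
decomposition $[ce]$ with sequence $\theta^*_i$. A pair adjacent to $P$ has
edges $\{b,c\},\{e,a\}$ or edges $\{b,e\},\{c,a\}$.

Suppose that $(B,B^*)$ has the first set of edges, with $B$ belonging to
$[bc]$. Apply Lemma \ref{lem:eig} to $a,b,c$ with $A,B$, and to $b,c,e$ with
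$B,A^*$. The sequence of $B$ occurs both times, so $\theta_i$ and
$\theta^*_i$ are $q$-classical for a common $q$ (take $q=1$ if $d=1$). By
Lemmas \ref{lem:square} and \ref{lem:chain}(ii), the pair $(B,B^*)$ is
equivalent to $(X_{bc},X_{ea})$. Conversely, if $\theta_i,\theta^*_i$ are
$q$-classical for a common $q$, then Lemma \ref{lem:square} gives a pair with
these edges.

In the same way, the second set of edges occurs if and only if $\theta_i$ and
$\theta^*_{d-i}$ are $q$-classical for a common $q$, and it then accounts for
one equivalence class. So at least one set occurs exactly when $P$ is
$q$-classical for some $q$. Both occur exactly when $d=1$ or $q=q^{-1}$, that
is, when $P$ is arithmetic. In that case pairs from the two classes are
adjacent by Lemma \ref{lem:edges}. \qed

\begin{corollary}
A tridiagonal pair is one of three mutually adjacent tridiagonal pairs if and
only if it is arithmetic.
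\end{corollary}

{\it Proof.} Equivalent pairs have the same edges and so are not adjacent.
Now use Theorem \ref{th:class}. \qed

\section{Three And Four Mutually Weakly Adjacent Pairs}

Call an edge of a tridiagonal pair {\it classical} if the corresponding
eigenvalue sequence or dual eigenvalue sequence is classical.

\begin{lemma}\label{lem:shared}
Let $P,P'$ be weakly adjacent. Label any three common standard flags $a,b,c$
so that $\{a,b\}$ is an edge of $P$ and $\{b,c\}$ is an edge of $P'$. Then the
sequence of $P$ on $[ab]$ and the sequence of $P'$ on $[bc]$ are
$q$-classical for a common $q$.
\end{lemma}

{\it Proof.} The two maps concerned satisfy the hypotheses of Lemma
\ref{lem:eig}. \qed

\begin{theorem}\label{th:three}
For a tridiagonal pair $P$ the following are equivalent.
\begin{enumerate}
\item Some tridiagonal pair is weakly adjacent to $P$.
\item At least one edge of $P$ is classical.
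\item $P$ is one of three mutually weakly adjacent tridiagonal pairs.
\end{enumerate}
\end{theorem}

{\it Proof.} Clearly (iii) implies (i), and (i) implies (ii) by Lemma
\ref{lem:shared}. Assume that $P$ has a $q$-classical sequence on the standard
decomposition $[ab]$, and let $c$ be a third standard flag. Then $(a,b,c)$ is
a $q$-triangle. Take $\sigma$ from Lemma \ref{lem:rot}. The conjugates of $P$
by $I,\sigma,\sigma^2$ all have $a,b,c$ as standard flags. Their edges among
these flags are $\{a,b\}$, $\{b,c\}$, $\{c,a\}$, so they are mutually weakly
adjacent. \qed

\medskip

Together with Theorem \ref{th:bound}, the next result gives Theorem 2.

\begin{theorem}\label{th:four}
Suppose that four tridiagonal pairs are mutually weakly adjacent. Then all
their edges are classical. If $d\ge3$, then the four pairs are $q$-classical
for a common $q$.
\end{theorem}

{\it Proof.} By Theorem \ref{th:bound} there are five flags $a,b,c,e,f$ in
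all. Let one of the pairs, $P$, have edges $\{a,b\}$ and $\{c,e\}$, and
suppose that $\{c,e\}$ is not classical. By Lemma \ref{lem:shared}, none of
the other three pairs has both $c$ and $e$ as standard flags. So each of them
has $a,b,f$ as standard flags, and has $\{a,f\}$ or $\{b,f\}$ as an edge. Two
of them then share an edge, a contradiction.

Now let $d\ge3$, and let the two sequences of $P$ be $q$-classical and
$r$-classical. Lemma \ref{lem:rec} gives $q+q^{-1}=r+r^{-1}$, so
$r=q^{\pm1}$. After inverting one sequence if necessary, we see that $P$ is
$q$-classical. The same argument applies to each of the pairs. By Lemma
\ref{lem:shared} their parameters agree up to $q\mapsto q^{-1}$, and a
$q^{-1}$-classical pair is also $q$-classical. \qed

\section{Five Mutually Weakly Adjacent Leonard Pairs}

In this section degrees refer to a fixed decomposition $[ab]$. If $(a,f,b)$
is a $q$-triangle, then $X_{fb}$ preserves $b$ and raises $a$. In analogy
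with (\ref{eq:N}) we therefore have $X_{fb}=X_{ab}+N_f$ with $N_f$ of degree
$1$. On $a_0$ the map $N_f^d$ agrees with $\prod_{k<d}(X_{fb}-\qn k)$, whose
kernel is $f_{d-1}$. So $N_f^d\ne0$.

\begin{lemma}\label{lem:NN}
\begin{enumerate}
\item If $(a,f,b,c)$ is a $q$-square, then $N_fN_c=qN_cN_f$.
\item If $(a,b,c,e)$ is a $q$-square, then $(N_c-N_e)N_e=qN_e(N_c-N_e)$.
\end{enumerate}
\end{lemma}

{\it Proof.} For (i), take the terms of degree $2$ in Lemma
\ref{lem:weyl}(ii) for the $q$-triangle $(f,b,c)$. For (ii), put
$\Delta=N_c-N_e=X_{bc}-X_{be}$. This map sends $b_i$ into $b_{i-1}$ and raises
$e$, so it sends $[be]_i$ into $[be]_{i-1}$. Hence
$\Delta X_{be}-qX_{be}\Delta=\Delta$. Again take the terms of degree $2$.
\qed

\medskip

Suppose that all $\rho_i=1$, and pick nonzero $v_i\in[ab]_i$. For a flag $g$
as above write $N_gv_{i-1}=n_g(i)v_i$. These scalars are nonzero, since
$N_g^d\ne0$. In the two cases of Lemma \ref{lem:NN} we obtain, respectively,
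\begin{equation}\label{eq:ratio}
\frac{n_f(i)}{n_c(i)}=\mu q^i,\qquad\qquad
\frac{n_c(i)}{n_e(i)}=1+\nu q^i\qquad\qquad(1\le i\le d)
\end{equation}
for some scalars $\mu,\nu$. Both are nonzero; for $\nu$ this is because
$c\ne e$.

\begin{theorem}\label{th:leonard}
For a Leonard pair $P$ of diameter $d\ge3$ the following are equivalent.
\begin{enumerate}
\item $P$ is one of four mutually weakly adjacent Leonard pairs.
\item $P$ is arithmetic.
\item $P$ is one of five mutually weakly adjacent Leonard pairs.
\end{enumerate}
\end{theorem}

{\it Proof.} $(i)\Rightarrow(ii)$: By Theorem \ref{th:four} the four pairs are
$q$-classical. Suppose that $q\ne1$. By Lemma \ref{lem:square}, the standard
flags of each pair form a $q$-square in some order. By Theorem \ref{th:bound}
there are five flags in all, and at least three different four-element flag
sets occur. Label three of these sets $\{a,b,c,e\}$, $\{a,b,c,f\}$,
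$\{a,b,e,f\}$.

For $g\in\{c,e,f\}$, at least one of $(a,b,g)$ and $(b,a,g)$ is a
$q$-triangle. If both were, Lemma \ref{lem:chain}(ii) would make $\qn{d-i}$ a
$q$-classical sequence, giving $q=q^{-1}$. So exactly one is. Call $g$
positive if $(a,b,g)$ is a $q$-triangle. Interchanging $a,b$ and relabeling,
we may assume that $c,e$ are positive. For distinct positive flags $g,h$, one
of $(a,b,g,h)$ and $(a,b,h,g)$ is a $q$-square. Hence one of the ratios
$n_g/n_h$ and $n_h/n_g$ has the form $1+\nu q^i$ with $\nu\ne0$.

If $f$ is not positive, then $(a,f,b,c)$ and $(a,f,b,e)$ are $q$-squares. By
the first equation in (\ref{eq:ratio}), the ratio $n_c(i)/n_e(i)$ is
independent of $i$. This contradicts the previous paragraph.

If $f$ is positive, we use $(n_c/n_e)(n_e/n_f)(n_f/n_c)=1$. It gives nonzero
$\nu_1,\nu_2,\nu_3$ for which one of the equations
$$(1+\nu_1s)(1+\nu_2s)=1+\nu_3s,\qquad
(1+\nu_1s)(1+\nu_2s)(1+\nu_3s)=1$$
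holds at $s=q,q^2,\ldots,q^d$. It also holds at $s=0$. These are $d+1\ge4$
distinct roots of a polynomial of degree $2$ or $3$, a contradiction.

$(ii)\Rightarrow(iii)$: Here $q=1$ is admissible. So $1,\ldots,d$ are nonzero
in $\K$, and $|\K|\ge5$. Consider the homogeneous polynomials of degree $d$
in $x,y$. To a nonzero linear form $\ell$ attach the flag whose $i$th
component consists of the multiples of $\ell^{d-i}$. For independent forms
$\ell,m$ the two flags are opposite, and $X_{\ell m}$ is the derivation with
$\ell\mapsto0$, $m\mapsto m$.

Let $\ell,m,\ell',m'$ be pairwise independent. Neither $\ell'$ nor $m'$ is an
eigenvector of this derivation. So its matrix in the basis
$(\ell')^{d-i}(m')^i$ is tridiagonal, with nonzero entries on the subdiagonal
and superdiagonal. Thus $(X_{\ell m},X_{\ell'm'})$ is a Leonard pair. Given
five pairwise independent forms $\ell_j$ $(j\in\mathbb Z/5\mathbb Z)$, we
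obtain five Leonard pairs, with edges
$$\{\ell_j,\ell_{j+1}\},\quad\{\ell_{j+2},\ell_{j+4}\}
\qquad(j\in\mathbb Z/5\mathbb Z).$$
The ten edges are distinct, so these pairs are mutually weakly adjacent.

It remains to place $P$ among them. Its flags form a $1$-square $(a,b,c,e)$,
with edges $\{a,b\}$ and $\{c,e\}$. Scale the $v_i$ so that
$N_cv_i=(d-i)v_{i+1}$, and identify $v_i$ with $x^{d-i}y^i$. By
(\ref{eq:ratio}) we have $N_e=\gamma N_c$ with $\gamma\ne0,1$. Then
$$X_{ab}=y\partial_y,\qquad X_{bc}=(x+y)\partial_x,\qquad
X_{be}=(x+\gamma y)\partial_x.$$
So $a,b,c,e$ are the flags of $x,y,x+y,x+\gamma y$. Take these forms as
$\ell_0,\ell_1,\ell_2,\ell_4$, and choose $\ell_3$ independent of each of
them. The pair with $j=0$ has the same edges as $P$ and may be replaced by
$P$.

$(iii)\Rightarrow(i)$: This is clear. \qed

\medskip

Theorem 3 follows from Theorems \ref{th:bound}, \ref{th:three} and
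\ref{th:leonard}.

\section{Example}

In this section we prove Theorem 4. Let $d\ge1$, and let $0\ne q\in\K$ not be
a root of unity; in particular $\K$ is infinite. Choose
$t_1,\ldots,t_d\in\K\setminus\{0,-1\}$ with $t_j\ne t_k$ and $t_j\ne qt_k$ for
$j\ne k$. Put
$$\alpha_{jk}=\frac{t_j-qt_k}{t_j-t_k}\ne0.$$
Let $V$ have a basis $v_S$ indexed by the subsets
$S\subseteq\{1,\ldots,d\}$. Degrees refer to the grading by $|S|$. Define
\begin{align*}
E_jv_S&=\Bigl(\prod_{k\in S}\alpha_{jk}\Bigr)v_{S\cup\{j\}}&&(j\notin S),\\
F_jv_S&=-(1-q)^2\Bigl(\prod_{l\notin S}\alpha_{lj}\Bigr)v_{S\setminus\{j\}}
&&(j\in S),
\end{align*}
with value $0$ in the remaining cases. Define diagonal maps by
$Qv_S=q^{|S|}v_S$, $Jv_S=q^{d-|S|}v_S$ and $Lv_S=L_Sv_S$, where
$$L_S=1+(1-q)\sum_{k\in S}t_k+(1-q^{-1})\sum_{l\notin S}t_l.$$
A map $X$ of degree $n$ satisfies $QX=q^nXQ$ and $JX=q^{-n}XJ$.

For $u\in\K^d$ put $E(u)=\sum_ju_jE_j$ and $F(u)=\sum_ju_jF_j$. Operations on
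$\K^d$ are componentwise, and $t=(t_1,\ldots,t_d)$. Let $\kappa$ be the
involution that sends $v_S$ to the basis vector of the complement of $S$, and
write $\overline X=\kappa X\kappa$. Thus $\overline Q=J$.

Operators such as $E_j,F_j$ are familiar from the action of the quantum loop
algebra on the $K$-theory of cotangent bundles of Grassmannians \cite{Va}. The
idea of using a second such family alongside them comes from toroidal Schur
duality \cite{VV}. We verify directly what we need.

\begin{lemma}\label{lem:rel}
The following hold for $u,u'\in\K^d$.
\begin{enumerate}
\item $E(u)$ commutes with $\overline{F(u')}$, and $F(u')$ commutes with
$\overline{E(u)}$.
\item $E(u)E(ut)=qE(ut)E(u)$ and $F(ut)F(u)=qF(u)F(ut)$.
\item $[L,E(u)]=(q^{-1}-q)E(ut)$, \ $[L,F(u)]=(q-q^{-1})F(ut)$, \ and
$[L,\overline{F(u)}]=(q^{-1}-q)\overline{F(ut)}$.
\item $[E(u),F(u')]$ equals $(1-q)(Q-J)$ if $uu'=1$, and equals $(1-q)(Q-JL)$
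if $uu'=1+t$.
\end{enumerate}
\end{lemma}

{\it Proof.} The map $\overline{F_k}$ adds $k$ to $S$ with coefficient
$-(1-q)^2\prod_{l\in S}\alpha_{lk}$. When $E_j$ and $\overline{F_k}$ are
applied in either order, the coefficient is the product of their separate
coefficients times $\alpha_{jk}$, or both results are zero. This gives the
first claim in (i), and conjugation by $\kappa$ gives the second. Part (ii)
follows on comparing coefficients, using
$$t_j\alpha_{jk}+t_k\alpha_{kj}=t_j+t_k,\qquad
t_k\alpha_{jk}+t_j\alpha_{kj}=q(t_j+t_k).$$
Part (iii) holds because adding $j$ to $S$ increases $L_S$ by
$(q^{-1}-q)t_j$.

For (iv), comparing coefficients shows that $E_j$ commutes with $F_k$ for
$j\ne k$. Put
$$\Psi(z)=\prod_{k\in S}\frac{z-qt_k}{z-t_k}
\prod_{l\notin S}\frac{t_l-qz}{t_l-z}.$$
Whether or not $j\in S$, the map $[E_j,F_j]$ multiplies $v_S$ by $q-1$ times
the residue of $\Psi(z)/z$ at $t_j$. We have $\Psi(0)=q^{|S|}$, and at infinity
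$\Psi(z)=q^{d-|S|}(1+(L_S-1)z^{-1}+\cdots)$. So the residues of $\Psi(z)/z$ at
$t_1,\ldots,t_d$ sum to $q^{d-|S|}-q^{|S|}$, and those of $(1+z)\Psi(z)/z$ sum
to $q^{d-|S|}L_S-q^{|S|}$. \qed

\medskip

For opposite flags $g,h$, let $Y_{gh}=I-(1-q)X_{gh}$. This map acts on
$[gh]_i$ as $q^i$, and it determines $g$ and $h$. Write $X\to Z$ to mean
$$XZ-qZX=(1-q)q^dI.$$

\begin{lemma}\label{lem:arrow}
If $Y_{gh}\to Z$, then $Z=Y_{hk}$ for some flag $k$ opposite to $h$. Moreover
$Z$ raises $g$, and $Y_{gh}$ raises $k$.
\end{lemma}

{\it Proof.} Put $X=Y_{gh}$. On $[gh]_i$ the relation reads
$(X-q^{i+1})(Z-q^{d-i})=0$. As $q$ is not a root of unity, we get
$(Z-q^{d-i})[gh]_i\subseteq[gh]_{i+1}$. So $Z$ raises $g$ and is block
triangular with distinct scalars on its diagonal blocks. It follows that
$Z=Y_{hk}$ for some $k$. On $[hk]_i$ the relation reads
$(Z-q^{i-1})(X-q^{d-i})=0$, so $X$ raises $k$. \qed

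\medskip

We now construct five flags. Define $a,b$ by $Q=Y_{ab}$, so that $J=Y_{ba}$.
For $u\in\K^d$ with nonzero entries put
$$B_u=J+E(u),\qquad C_u=J+F(1/u)J.$$
Then $Q\to B_u\to C_u\to Q$. The outer relations follow from the degrees. The
middle one holds since, by Lemma \ref{lem:rel}(iv),
$$B_uC_u-qC_uB_u=(1-q)J^2+[E(u),F(1/u)]J=(1-q)q^dI.$$
By Lemma \ref{lem:arrow} there is a flag $g(u)$ with $B_u=Y_{b\,g(u)}$ and
$C_u=Y_{g(u)\,a}$. Let $p\in\K^d$ have nonzero entries, to be chosen later,
and set
$$c=g(1+t),\qquad e=g(t),\qquad f=\kappa g(p).$$
Put $N=\overline{F(1/p)}$ and $M=\overline{E(p)}$, which have degrees $1$ and
$-1$. Since $\kappa$ interchanges $a$ and $b$, we have
\begin{equation}\label{eq:f}
Y_{af}=\overline{B_p}=Q+M,\qquad Y_{fb}=\overline{C_p}=(I+N)Q,\qquad
J\to Y_{af}\to Y_{fb}\to J.
\end{equation}
As $N$ commutes with $E(u)$, expanding the products gives
$\overline{C_p}\to B_u$. Conjugating this by $\kappa$ and exchanging $u$ and
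$p$ gives $C_u\to\overline{B_p}$. Thus
\begin{equation}\label{eq:cross}
Y_{fb}\to Y_{bg},\qquad Y_{ga}\to Y_{af}\qquad(g=c,e).
\end{equation}

\begin{lemma}\label{lem:Z}
The flags $c,e$ are opposite, and
$$Y_{ce}=E(t+t^2)+JL+F(1)J.$$
This map raises $a$, $b$ and $f$.
\end{lemma}

{\it Proof.} Call the right side $Z$, and abbreviate $E_+=E(t+t^2)$ and
$F_0=F(1)$. The table gives the homogeneous parts of $BZ-qZB$ and $ZC-qCZ$,
where $B=B_{1+t}=J+E$ and $C=C_t=J+FJ$, with $E=E(1+t)$ and $F=F(1/t)$.
$$
\begin{array}{c|c|c}
\mbox{degree}&BZ-qZB&ZC-qCZ\\ \hline
2&EE_+-qE_+E&0\\
1&\bigl((q^{-1}-q)E_+-[L,E]\bigr)J&0\\
0&(1-q)J^2L+[E,F_0]J&(1-q)J^2L+[E_+,F]J\\
-1&0&\bigl((1-q^2)F_0+q[L,F]\bigr)J^2\\
-2&0&q(F_0F-qFF_0)J^2
\end{array}
$$
By Lemma \ref{lem:rel}(ii)--(iv), both entries of degree $0$ equal
$(1-q)q^dI$ and all the others vanish. So $Y_{bc}\to Z\to Y_{ea}$, and Lemma
\ref{lem:arrow} gives $Z=Y_{ce}$. The degrees of its terms show that $Z$ raises
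$a$ and $b$.

We show that each of the three terms of $Z$ raises $f$. Put $R=Y_{fb}$. A map
$X$ of degree $1$ that commutes with $N$ satisfies $RX=qXR$ by (\ref{eq:f}).
It therefore sends $[fb]_i$ into $[fb]_{i+1}$. This applies to $E_+$.

It also applies to $[R,JL]=q^d(NL-q^{-1}LN)$. Indeed, the condition that this
map commute with $N$ is $[L,N]N=qN[L,N]$, which holds by Lemma
\ref{lem:rel}(ii),(iii). For $v\in[fb]_i$ we now have
$(R-q^i)JLv\in[fb]_{i+1}$, and so $JLv\in[fb]_i+[fb]_{i+1}$.

Finally $F_0$ commutes with $M$, which gives
$Y_{af}F_0J=q^{-1}F_0JY_{af}$. So $F_0J$ sends $[af]_i$ into $[af]_{i-1}$, and
hence raises $f$. \qed

\medskip

It remains to establish irreducibility.

\begin{lemma}\label{lem:pattern}
Suppose that maps $U_m,D_m$ $(1\le m\le d)$ on $V$ have the following form.
\begin{enumerate}
\item $U_mv_S$ is a nonzero multiple of $v_{S\cup\{1,\ldots,m\}}$ if $S$ is
disjoint from $\{1,\ldots,m\}$, and is $0$ otherwise.
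\item $D_mv_S$ is a linear combination of the $v_{S\setminus T}$ with
$T\subseteq S$ and $|T|=m$, in which every coefficient is nonzero.
\end{enumerate}
Then these maps act irreducibly on $V$.
\end{lemma}

{\it Proof.} We use induction on $d$, starting from the trivial case $d=0$.
Let $W\ne0$ be invariant, and let $V'$ be the span of the $v_S$ with $1\in S$.
This space is both the kernel and the image of $U_1$, so $W\cap V'\ne0$. For
$1\le m\le d-1$, the maps $U_{m+1}D_1$ and $U_1D_{m+1}$ preserve $V'$. On $V'$
they have the forms (i) and (ii) for the index set $\{2,\ldots,d\}$. By
induction $V'\subseteq W$. Since $V'+D_1V'=V$, we get $W=V$. \qed

\begin{lemma}\label{lem:gen}
There is a choice of $p$ for which each of the following pairs generates the
algebra $\End(V)$:
$$(Q,Y_{ce}),\quad(Y_{fb},Y_{ce}),\quad(Y_{af},Y_{ce}),\quad
\bigl(N,F(1/t)\bigr),\quad\bigl(N,F(1/(1+t))\bigr).$$
\end{lemma}

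{\it Proof.} We use two facts. By Burnside's theorem, maps that act
irreducibly over the algebraic closure of $\K$ generate $\End(V)$; our
irreducibility arguments are valid over that field. Also, if maps depend
polynomially on a parameter and generate $\End(V)$ at one value, then they do
so at all but finitely many values, since a suitable determinant is a nonzero
polynomial.

A subspace invariant under $Q$ and $Y_{ce}$ is graded, and hence invariant
under $E(t+t^2)$, $L$ and $F(1)$. By Lemma \ref{lem:rel}(iii) it is invariant
under $E(t^n(t+t^2))$ and $F(t^n)$ for all $n\ge0$. The $t_j$ are distinct and
$t_j+t_j^2\ne0$, so it is invariant under every $E_j$ and $F_j$. A suitable
product of the $F_j$ sends any nonzero vector to a nonzero multiple of
$v_\emptyset$, and the $E_j$ then produce every $v_S$. This settles the first
pair, which does not depend on $p$.

Take $p_j=\lambda^{-1}\varepsilon^{-j}$, so that
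$N=\lambda\sum_j\varepsilon^j\overline{F_j}$. We use the identity
\cite[III, (1.4)]{Mac}
$$\sum\ \prod_{r<s}\alpha_{j_rj_s}=\qn1\qn2\cdots\qn m\ne0,$$
where the sum is over the orderings $j_1,\ldots,j_m$ of an $m$-element set. It
shows that $F(1/u)^m$ has the form $D_m$ of Lemma \ref{lem:pattern}, for $u=t$
and for $u=1+t$. A product of the $\overline{F_j}$ with a repeated index is
zero, so
$$\varepsilon^{-m(m+1)/2}\Bigl(\sum_j\varepsilon^j\overline{F_j}\Bigr)^m$$
is a polynomial in $\varepsilon$. By the same identity, its value at
$\varepsilon=0$ has the form $U_m$. By Lemma \ref{lem:pattern} we can
therefore fix $\varepsilon\ne0$ so that the last two pairs generate $\End(V)$,
for every $\lambda\ne0$.

By (\ref{eq:f}), the map $Y_{fb}$ is a polynomial in $\lambda$ and $Y_{af}$ is
a polynomial in $\lambda^{-1}$. Each has constant term $Q$. Since the first
pair generates $\End(V)$, so do the second and third, for all but finitely
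many $\lambda$. \qed

\begin{theorem}\label{th:pentagon}
Choose $p$ as in Lemma \ref{lem:gen}. Then the flags $a,f,b,c,e$ are mutually
opposite, and
$$(X_{ab},X_{ce}),\quad(X_{fb},X_{ca}),\quad(X_{af},X_{be}),\quad
(X_{bc},X_{ef}),\quad(X_{fc},X_{ea})$$
are five mutually weakly adjacent $q$-classical tridiagonal pairs of diameter
$d$.
\end{theorem}

{\it Proof.} Apply Lemma \ref{lem:arrow} to the relations
$Q\to B_u\to C_u\to Q$, (\ref{eq:f}) and (\ref{eq:cross}). Together with Lemma
\ref{lem:Z}, this gives the following table.
$$
\begin{array}{c|cccccc}
\mbox{map}&Y_{ab}&Y_{ce}&Y_{fb}&Y_{af}&Y_{ca}&Y_{be}\\ \hline
\mbox{raises}&c,e&a,b,f&a,c,e&b,c,e&b,f&a,f
\end{array}
$$
By the table and Lemma \ref{lem:gen}, each of
$$(Y_{ab},Y_{ce}),\qquad(Y_{fb},Y_{ce}),\qquad(Y_{af},Y_{ce})$$
is a tridiagonal pair. Lemma \ref{lem:opp} now shows that all five flags are
mutually opposite. The first of these three pairs is equivalent to
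$(X_{ab},X_{ce})$. Lemma \ref{lem:square}, applied to the other two, shows that
$(X_{bc},X_{ef})$ and $(X_{fc},X_{ea})$ are tridiagonal pairs.

By the table, $(Y_{fb},Y_{ca})$ and $(Y_{af},Y_{be})$ satisfy Definition
\ref{def:td}(i),(ii). Let $W$ be invariant under one of these two pairs, and
put $g=c$ or $g=e$ accordingly. By Lemma \ref{lem:hom}, the space $W$ is
invariant under $Q$, $Y_{fb}$ and $Y_{ga}$. It is therefore invariant under $N$
and $F(1/u)$, where $u=1+t$ or $u=t$. By Lemma \ref{lem:gen} it is $0$ or $V$.
So these two are also tridiagonal pairs.

The five pairs in the statement are $q$-classical by construction. Their
standard flags lie in a set of five flags, and their ten edges are distinct.
By Lemma \ref{lem:edges} they are mutually weakly adjacent. \qed

\begin{remark}
\rm For $d\ge2$ these pairs are not arithmetic. So Theorem \ref{th:leonard}
does not extend to tridiagonal pairs, and ``$q$-classical'' cannot be replaced
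by ``arithmetic'' in Theorem \ref{th:four}. We have not determined exactly
which pairs belong to four or five mutually weakly adjacent pairs when
$d\le2$, or when the pair is not a Leonard pair.
\end{remark}

\end{document}
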